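\documentclass{amsart}
\usepackage[scale=0.75,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}

\title[Scattering for NLKG on $\R^d\times\T$: a direct proof]{A direct proof of large data scattering for the defocusing NLKG on the waveguide $\R^d\times\T$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

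\begin{abstract}
We give a short proof of the theorem of Forcella and Hari that every finite energy solution of the defocusing Klein--Gordon equation on $\R^d\times\T$, $1\le d\le4$, with a mass-supercritical and energy-subcritical power, scatters. A Morawetz estimate provides late times $T$ at which one Lorentz boost of the solution is small compared with $T$. The boost commutes with the linear flow, so the free wave launched at such a time has small Strichartz norm on $[T,\infty)$, and the small data theory applies. Neither concentration-compactness nor induction on the energy is used.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the long-time behavior of solutions to the defocusing nonlinear Klein--Gordon equation (NLKG)
\begin{equation}\label{NLKG}
\left\{\begin{aligned}
\pa_{tt}u-\Delta u+u&=-|u|^\alpha u,\qquad (t,x,y)\in\R\times\R^d\times\T,\\
(u,\pa_tu)|_{t=0}&=(f,g)\in H^1(\R^d\times\T)\times L^2(\R^d\times\T).
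\end{aligned}\right.
\end{equation}
Here $\T$ is a circle and $\Delta=\Delta_x+\pa_y^2$. The power lies strictly between the mass-critical one of $\R^d$ and the energy-critical one of $\R^{d+1}$. More precisely, we assume throughout that
\begin{equation}\label{range}
d=1\ \text{ and }\ \alpha>4,\qquad\text{or}\qquad 2\le d\le4\ \text{ and }\ \frac4d<\alpha<\frac4{d-1}.
\end{equation}

On euclidean space of dimension at least three, large data scattering goes back to Morawetz and Strauss \cite{MS}, Brenner \cite{Br} and Ginibre and Velo \cite{GV85}. Their arguments need the classical Morawetz estimate and a linear decay rate which is integrable in time. Both fail in dimensions one and two. Nakanishi \cite{Nak99,Nak01} settled these dimensions by combining a Morawetz estimate with time-dependent weights and Bourgain's induction on the energy. Ibrahim, Masmoudi and Nakanishi \cite{IMN} later treated the focusing equation by the concentration-compactness and rigidity method of Kenig and Merle \cite{KM}. For the Schr\"odinger equation (NLS), interaction Morawetz estimates have led to much shorter proofs, see the survey \cite{GV10}. For NLKG, Guo and Shen \cite{GS} gave a direct proof for radial data in the plane, and pointed to the lack of such estimates as the obstacle to removing the symmetry.

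On product spaces, Tzvetkov and Visciglia proved scattering for NLS, first for small data \cite{TV1} and then for large data on $\R^d\times\T$ \cite{TV2}. The small data theory for NLKG is due to Hari and Visciglia \cite{HV}. The large data problem \eqref{NLKG} was solved by Forcella and Hari \cite{FH}, whose proof is the only one we know of. They establish a profile decomposition on the waveguide, use nonlinear profiles and long-time perturbation theory to produce a minimal non-scattering solution with precompact orbit, and rule it out with Nakanishi's estimate in one space variable.

Our aim is to show that the whole reduction to a minimal solution can be dispensed with. Besides the potential energy, Nakanishi's estimate controls a quadratic term, which measures the action on $u$ of the Lorentz boost
\begin{equation}\label{boost}
\Gamma=t\pa_{x_1}+x_1\pa_t.
\end{equation}
Inside the cone $|x_1|<t$, conservation of energy gives $\Gamma u=O(t)$ in $L^2$. The quadratic term improves this to $o(T)$ on suitable intervals $[T,T+2]$. Our observation is that this slight gain already implies scattering. Indeed, let $v$ be the free wave which agrees with $u$ at time $T$. Since $\Gamma$ commutes with the linear equation, the gain says that, at time zero, $v$ is essentially confined to a slab $|x_1|\le o(T)$. A free wave that starts in such a slab has dispersed by time $T$, and it stays dispersed afterwards. Hence $v$ has small Strichartz norm on $[T,\infty)$, and then so does $u$. The nonlinear term is never integrated over the distant past, so that the slow decay in low dimensions is harmless.

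Scattering is understood as convergence, in the energy norm, to a solution of
\begin{equation}\label{LKG}
\pa_{tt}v-\Delta v+v=0.
\end{equation}
We prove the following statement.

\begin{theorem}[Forcella--Hari \cite{FH}]\label{main}
Assume \eqref{range}. For every $(f,g)\in H^1(\R^d\times\T)\times L^2(\R^d\times\T)$, problem \eqref{NLKG} has a unique global solution
\begin{equation}\label{class}
u\in C(\R;H^1(\R^d\times\T))\cap C^1(\R;L^2(\R^d\times\T))\cap L^{\alpha+1}(\R;L^{2(\alpha+1)}(\R^d\times\T)).
\end{equation}
Moreover, there are $(f^\pm,g^\pm)\in H^1(\R^d\times\T)\times L^2(\R^d\times\T)$ such that the solutions $u^\pm$ of \eqref{LKG} with these initial data satisfy
\begin{equation}\label{scatt}
\lim_{t\to\pm\infty}\Big(\|u(t)-u^\pm(t)\|_{H^1(\R^d\times\T)}+\|\pa_tu(t)-\pa_tu^\pm(t)\|_{L^2(\R^d\times\T)}\Big)=0.
\end{equation}
\end{theorem}

\begin{remark}
The global space-time integrability in \eqref{class} is part of the conclusion. Apart from Sobolev embeddings, the only results that we quote are the non-endpoint linear Strichartz estimate on $\R^d$ and van der Corput's lemma. All $d$ and $\alpha$ in \eqref{range} are treated at once.
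\end{remark}

\begin{remark}
Most of the ingredients are known. The passage from $\R^d$ to $\R^d\times\T$ in Theorem \ref{thm:str} follows \cite{TV1,HV,FH}. Proposition \ref{prop:mor} is a form of Nakanishi's estimate \cite{Nak99,Nak01}, and the idea of using it in the variable $x_1$ alone is from \cite{FH}. The multiplier we use is, up to the energy, Morawetz's conformal multiplier \cite{Mor} divided by $2t^2$. Handling the exterior and the boundary layer of a cone by the energy flux is familiar from the wave equation, see \cite{BS}. Deducing decay from boosts is Klainerman's method \cite{Kl}, and $x+2it\nabla$ plays the same role for NLS in weighted spaces \cite{GV79}. The plan of waiting until the solution is outgoing and then comparing it with a free wave comes from linear scattering theory \cite{En}, and smallness of the free evolution from a late time is also the goal in \cite{Tao,DM,GS}. What we have not seen elsewhere is that the boost term in Nakanishi's estimate gives this smallness directly, for arbitrary data of finite energy.
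\end{remark}

\subsection{Outline of the paper}
Section \ref{sec:str} contains the Strichartz estimates and the Cauchy theory. In Section \ref{sec:lin} we show that a free wave with a small boost is small in the future. In Section \ref{sec:large} we prove the Morawetz estimate and deduce Theorem \ref{main}. The appendix justifies the local conservation laws for solutions of finite energy.

\subsection{Notations}
We write $X=\R^d\times\T$ and take $\T=\R/2\pi\Z$; another period would only change constants. Functions may be real or complex. The spaces $L^r$ and $H^s$ are taken over $X$ unless otherwise indicated. We set
\[
\cH=H^1\times L^2,\qquad \vec u=(u,\pa_tu),\qquad \Lambda=\sqrt{1-\Delta},\qquad S(I)=L^{\alpha+1}(I;L^{2(\alpha+1)}),
\]
so that $\||u|^\alpha u\|_{L^1(I;L^2)}=\|u\|_{S(I)}^{\alpha+1}$. The flow of \eqref{LKG} is a unitary group $U(t)$ on $\cH$, and a \emph{free wave} is a solution of \eqref{LKG} with data in $\cH$. A \emph{solution} of the nonlinear equation on an interval $I\ni t_0$ is a function $u$ such that $\vec u\in C(I;\cH)$, $u\in S(J)$ for all compact $J\subset I$, and
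\begin{equation}\label{duhamel}
\vec u(t)=U(t-t_0)\vec u(t_0)-\int_{t_0}^tU(t-\tau)\big(0,|u|^\alpha u(\tau)\big)\,d\tau.
\end{equation}
Its energy is
\[
E=\frac12\|\vec u(t)\|_{\cH}^2+\frac1{\alpha+2}\|u(t)\|_{L^{\alpha+2}}^{\alpha+2},
\]
which is finite because $H^1\subset L^{\alpha+2}$ under \eqref{range}.

From Section \ref{sec:lin} on, points of $X$ are written $(x_1,z)$ with $z\in\cM=\R^{d-1}\times\T$, and $\pa_1=\pa_{x_1}$. The dual variables are $\xi_1\in\R$ and $\zeta\in\R^{d-1}\times\Z$, and the symbol of $\Lambda$ is $\omega=(1+\xi_1^2+|\zeta|^2)^{1/2}$. Constants implied by $\lesssim$ depend only on $d$, $\alpha$, the Lebesgue exponents involved, and any parameter displayed as a subscript.

\section{Strichartz estimates}\label{sec:str}

The material of this section is standard, and we include the proofs in order to be self-contained. We call a pair $(q,r)$ \emph{admissible} if
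\begin{equation}\label{adm}
2<q,r<\infty,\qquad \frac2q+\frac dr<\frac d2,\qquad s(q,r):=(d+1)\Big(\frac12-\frac1r\Big)-\frac1q<1.
\end{equation}

\begin{theorem}[Strichartz estimates]\label{thm:str}
If $(q,r)$ is admissible, then
\begin{equation}\label{str1}
\|e^{\pm it\Lambda}\phi\|_{L^q(\R;L^r)}\lesssim\|\phi\|_{H^{s(q,r)}}.
\end{equation}
Consequently, the solution of $\pa_{tt}w-\Delta w+w=F$ on an interval $I\ni t_0$ satisfies
\begin{equation}\label{str2}
\|\vec w\|_{L^\infty(I;\cH)}+\|w\|_{L^q(I;L^r)}\lesssim\|\vec w(t_0)\|_{\cH}+\|F\|_{L^1(I;L^2)}.
\end{equation}
\end{theorem}

For $(q,r)=(\alpha+1,2\alpha+2)$, the last two conditions in \eqref{adm} read $d\alpha>4$ and $(d-1)\alpha<4$, and the first one holds because $\alpha>4/d\ge1$. This pair is therefore admissible. Since admissibility is an open condition, we can fix $\theta\in(0,1)$ so small that the relation
\[
\Big(\frac1{\alpha+1},\frac1{2\alpha+2}\Big)=\theta\Big(\frac1a,\frac1a\Big)+(1-\theta)\Big(\frac1{q_a},\frac1{r_a}\Big)
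\]
defines an admissible pair $(q_a,r_a)$ both for $a=\alpha+2$ and for $a=\infty$. H\"older's inequality then gives, on any interval $I$,
\begin{equation}\label{interp}
\|w\|_{S(I)}\le\|w\|_{L^a(I\times X)}^{\theta}\,\|w\|_{L^{q_a}(I;L^{r_a})}^{1-\theta},\qquad a\in\{\alpha+2,\infty\}.
\end{equation}

\begin{theorem}[Small data theory and global existence]\label{thm:cauchy}
For every $(f,g)\in\cH$, problem \eqref{NLKG} has a unique solution $u$ on $\R$. Its energy $E$ is conserved, and the following hold.
\begin{enumerate}
\item There is $\eta=\eta(d,\alpha)>0$ such that, if $t_0\in I$ and the free wave $v$ with $\vec v(t_0)=\vec u(t_0)$ satisfies $\|v\|_{S(I)}\le\eta$, then $\|u\|_{S(I)}\le2\eta$. The interval $I$ may be unbounded.
\item For every admissible $(q,r)$ and every $T\in\R$, $\|u\|_{L^q([T,T+2];L^r)}\lesssim_E1$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:str}]
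Write $s=s(q,r)$ and define $\rho\in(2,r)$ by $\frac2q+\frac d\rho=\frac d2$.

\smallskip\noindent\textbf{Step 1.} For $2<q,\rho<\infty$ related in this way, the euclidean Strichartz estimate (see \cite{GV85} or \cite[Chapter 2]{NS}) states that
\[
\|e^{\pm it\sqrt{1-\Delta_x}}\psi\|_{L^q(\R;L^\rho(\R^d))}\lesssim\|\psi\|_{H^{\beta}(\R^d)},\qquad \beta=\frac{d+2}2\Big(\frac12-\frac1\rho\Big).
\]
We have $s=\beta+(d+1)(\frac1\rho-\frac1r)\ge\beta+d(\frac1\rho-\frac1r)$. By Sobolev embedding on $\R^d$, the same estimate thus holds with $(r,s)$ in place of $(\rho,\beta)$. Rescaling $(t,x)$ by a factor $m>0$, and using $\frac d2-\frac dr-\frac1q-s=-(\frac12-\frac1r)$, we get
\begin{equation}\label{mass}
m^{\frac12-\frac1r}\|e^{\pm it\sqrt{m^2-\Delta_x}}\psi\|_{L^q(\R;L^r(\R^d))}\lesssim\|(m^2-\Delta_x)^{s/2}\psi\|_{L^2(\R^d)}
\end{equation}
uniformly in $m$.

\smallskip\noindent\textbf{Step 2.} Expand $\phi=\sum_{k\in\Z}\phi_k(x)e^{iky}$ and $w=e^{\pm it\Lambda}\phi=\sum_kw_k(t,x)e^{iky}$. Then $w_k=e^{\pm it\sqrt{m_k^2-\Delta_x}}\phi_k$ with $m_k=\sqrt{1+k^2}$. We use in turn the embedding $H^{\frac12-\frac1r}(\T)\subset L^r(\T)$, Minkowski's inequality (recall $q,r\ge2$) and \eqref{mass}:
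\[
\|w\|_{L^q(\R;L^r)}^2\lesssim\Big\|\sum_km_k^{1-\frac2r}|w_k|^2\Big\|_{L^{q/2}_tL^{r/2}_x}\le\sum_km_k^{1-\frac2r}\|w_k\|_{L^q_tL^r_x}^2\lesssim\|\phi\|_{H^s}^2.
\]
This is \eqref{str1}. As $s<1$, \eqref{str2} follows from Duhamel's formula, the unitarity of $U(t)$ and Minkowski's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cauchy}]
By H\"older's inequality,
\[
\big\||u|^\alpha u-|w|^\alpha w\big\|_{L^1(I;L^2)}\lesssim\big(\|u\|_{S(I)}+\|w\|_{S(I)}\big)^\alpha\|u-w\|_{S(I)}.
\]
Applied on short intervals together with \eqref{str2}, this gives uniqueness. It also shows that, if $\eta$ is small and $\|v\|_{S(I)}\le\eta$, the map defined by \eqref{duhamel} is a contraction of the ball of radius $2\eta$ in $S(I)$. This yields a solution on $I$ with the bound in (1).

Next, $(q,2\alpha+2)$ is admissible for some $q>\alpha+1$, whence $\|v\|_{S(I)}\lesssim|I|^{\frac1{\alpha+1}-\frac1q}\|\vec v(t_0)\|_{\cH}$. The smallness condition therefore holds on intervals whose length depends only on an upper bound for $\|\vec u(t_0)\|_{\cH}$. The energy is conserved (Appendix \ref{app}), so that $\|\vec u(t)\|_{\cH}^2\le2E$. By iteration, $u$ is global and $\|u\|_{S([T,T+2])}\lesssim_E1$. Now (2) follows from \eqref{str2}.
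\end{proof}

\section{Outgoing free waves}\label{sec:lin}

This section deals with the linear equation only. We first record the dispersive decay in the direction $x_1$. For $N\ge1$, let $P_N$ be the sharp Fourier projection onto $\{|\xi_1|\le N,\ |\zeta|\le N\}$.

\begin{lemma}\label{lem:decay}
If $\phi\in L^2$ and $x_1\phi\in L^2$, then for $t\ne0$
\[
\|P_N\Lambda^{-1}e^{it\Lambda}\phi\|_{L^\infty}\lesssim N^{\frac{d+3}2}|t|^{-\frac12}\|\phi\|_{L^2}^{\frac12}\|x_1\phi\|_{L^2}^{\frac12}.
\]
\end{lemma}

\begin{proof}
Van der Corput's lemma \cite[Chapter VIII, \S1.2]{St} states that, if $\Phi$ and $\psi$ are smooth on $[a,b]$, $\Phi$ is real and $|\Phi''|\ge\lambda>0$, then $|\int_a^be^{i\Phi}\psi|\le C\lambda^{-1/2}(|\psi(b)|+\int_a^b|\psi'|)$, with $C$ absolute. For $|\xi_1|,|\zeta|\le N$ we have $\pa_{\xi_1}^2\omega=(1+|\zeta|^2)\omega^{-3}\ge(2N)^{-3}$. Moreover $1/\omega\le1$, and its total variation in $\xi_1$ is at most $2$. Hence
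\[
\sup_{x_1\in\R,\ |\zeta|\le N}\Big|\int_{-N}^Ne^{i(x_1\xi_1+t\omega)}\frac{d\xi_1}\omega\Big|\lesssim N^{\frac32}|t|^{-\frac12}.
\]
Let $\tilde\phi(x_1,\zeta)$ be the Fourier transform of $\phi$ in $z$. The set $\{|\zeta|\le N\}$ has measure $O(N^d)$, so that the Cauchy--Schwarz inequality and Plancherel's theorem give
\[
\|P_N\Lambda^{-1}e^{it\Lambda}\phi\|_{L^\infty}\lesssim N^{\frac32}|t|^{-\frac12}\int_\R\int_{|\zeta|\le N}|\tilde\phi|\,d\zeta\,dx_1\lesssim N^{\frac{d+3}2}|t|^{-\frac12}\int_\R\|\phi(x_1,\cdot)\|_{L^2(\cM)}\,dx_1.
\]
Splitting at $|x_1|=\rho$, the last integral is $\lesssim\rho^{1/2}\|\phi\|_{L^2}+\rho^{-1/2}\|x_1\phi\|_{L^2}$. It remains to optimize in $\rho$.
\end{proof}

The next result turns information about the boost \eqref{boost} on an interval of length two into smallness on a half-line. Note that its constants do not depend on $T$.

\begin{theorem}\label{thm:out}
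There is $\gamma=\gamma(d,\alpha)>0$ with the following property. Let $A,T>0$ and $0<\delta\le1$. Let $v$ be a free wave such that $\vec v(T)$ vanishes for large $|x_1|$, and
\[
\|\vec v(T)\|_{\cH}\le A,\qquad \|\Gamma v\|_{L^2([T,T+2]\times X)}\le\delta T.
\]
Then $\|v\|_{S([T,\infty))}\lesssim_A\delta^\gamma$.
\end{theorem}

\begin{proof}
\textbf{Step 1: localization at time zero.} Write
\[
v(t)=\Lambda^{-1}\big(e^{it\Lambda}\phi_++e^{-it\Lambda}\phi_-\big),\qquad \phi_\pm=\tfrac12e^{\mp iT\Lambda}\big(\Lambda v(T)\mp i\pa_tv(T)\big).
\]
Then $\|\phi_\pm\|_{L^2}\le A$. On the Fourier side, multiplication by $x_1$ is $i\pa_{\xi_1}$, and $\pa_{\xi_1}\omega=\xi_1/\omega$ is bounded. Since $x_1\vec v(T)\in\cH$, it follows that $x_1\phi_\pm\in L^2$ and
\[
x_1e^{\pm it\Lambda}\phi_\pm=e^{\pm it\Lambda}(x_1\phi_\pm)\pm it\,\pa_1\Lambda^{-1}e^{\pm it\Lambda}\phi_\pm.
\]
Multiply by $\pm i$ and add the two identities. The left-hand sides sum to $x_1\pa_tv$ and the last terms to $-t\pa_1v$, so that
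\[
\Gamma v=ie^{it\Lambda}(x_1\phi_+)-ie^{-it\Lambda}(x_1\phi_-).
\]
As $|\int_T^{T+2}e^{2it\omega}dt|\le1/\omega\le1$, for all complex numbers $c_\pm$ we have
\[
\int_T^{T+2}|c_+e^{it\omega}-c_-e^{-it\omega}|^2\,dt\ge2|c_+|^2+2|c_-|^2-2|c_+||c_-|\ge|c_+|^2+|c_-|^2.
\]
By Plancherel's theorem we conclude that
\begin{equation}\label{loc}
\|x_1\phi_\pm\|_{L^2}\le\|\Gamma v\|_{L^2([T,T+2]\times X)}\le\delta T.
\end{equation}

\smallskip\noindent\textbf{Step 2: dispersion after time $T$.} Lemma \ref{lem:decay} and \eqref{loc} give, for every $t\ge T$,
\[
\|P_Nv(t)\|_{L^\infty}\lesssim_AN^{\frac{d+3}2}(\delta T/t)^{\frac12}\le N^{\frac{d+3}2}\delta^{\frac12}.
\]
Choose $N=\delta^{-1/(2d+6)}$, so that the right-hand side is $\delta^{1/4}$. By \eqref{interp} with $a=\infty$, and \eqref{str2} for the free wave $P_Nv$, we obtain $\|P_Nv\|_{S([T,\infty))}\lesssim_A\delta^{\theta/4}$. On the other hand, \eqref{str1} with $s=s(\alpha+1,2\alpha+2)<1$ gives
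\[
\|(1-P_N)v\|_{S(\R)}\lesssim N^{s-1}A=\delta^{\frac{1-s}{2d+6}}A.
\]
The theorem follows with $\gamma=\min\{\frac\theta4,\frac{1-s}{2d+6}\}$.
\end{proof}

\section{Large data scattering}\label{sec:large}

Let $u$ be any global solution, with energy $E$. We integrate out the variable $z$, writing $\langle\phi,\psi\rangle=\operatorname{Re}\int_\cM\phi\bar\psi\,dz$ and $\|\phi\|_z^2=\langle\phi,\phi\rangle$. Define the following functions of $(t,x_1)$:
\begin{gather*}
V=\int_\cM|u|^{\alpha+2}\,dz,\qquad e=\frac12\big(\|\pa_tu\|_z^2+\|\nabla_{x,y}u\|_z^2+\|u\|_z^2\big)+\frac V{\alpha+2},\\
\ell=e-\|\pa_tu\|_z^2,\qquad p=-\langle\pa_tu,\pa_1u\rangle,\qquad \sigma=\|\pa_1u\|_z^2-\ell.
\end{gather*}
Thus $e$, $\ell$, $p$ and $\sigma$ are the densities of energy, Lagrangian, momentum and stress. Pairing the equation with $\pa_tu$, $\pa_1u$ and $u$ gives
\begin{gather}
\pa_te+\pa_1p=0,\qquad \pa_tp+\pa_1\sigma=0,\label{cons}\\
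\pa_t\langle u,\pa_tu\rangle-\pa_1\langle u,\pa_1u\rangle=-2\ell-\frac\alpha{\alpha+2}V.\label{equi}
\end{gather}
These identities may be integrated against any bounded Lipschitz function of $(t,x_1)$, see Appendix \ref{app}. We begin with the finite speed of propagation and the energy flux.

\begin{prop}\label{prop:flux}
For $R,\rho>0$ and $t_1\ge t_0$,
\begin{align}
\int_{|x_1|>R+t_1-t_0}e(t_1,x_1)\,dx_1&\le\int_{|x_1|>R}e(t_0,x_1)\,dx_1,\label{speed}\\
\int_0^\infty\int_{t-\rho<|x_1|<t}V\,dx_1\,dt&\le(\alpha+2)\rho E.\label{flux}
\end{align}
Inequality \eqref{speed} also holds for free waves, with $V$ omitted from $e$.
\end{prop}

\begin{proof}
Let $h\ge0$ be bounded, nondecreasing and Lipschitz on $\R$. Since $e-|p|\ge V/(\alpha+2)$, the first identity in \eqref{cons} gives
\[
\frac d{dt}\int h(|x_1|-t)\,e\,dx_1=-\int h'(|x_1|-t)\,(e-p\operatorname{sgn}x_1)\,dx_1\le-\frac1{\alpha+2}\int h'(|x_1|-t)\,V\,dx_1.
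\]
Integrate in time. Letting $h$ increase to the indicator function of $(R-t_0,\infty)$, we get \eqref{speed}. Taking $h(\tau)=\min\{\rho,\max\{\tau+\rho,0\}\}$, we get \eqref{flux}. For free waves the computation is the same with $V=0$.
\end{proof}

\subsection{Nakanishi/Morawetz-type estimate}

\begin{prop}\label{prop:mor}
Every global solution satisfies
\begin{equation}\label{mor}
\int_1^\infty\int_{|x_1|<t}\bigg(\frac{\|\Gamma u\|_z^2}{t^2}+\Big(1-\frac{x_1^2}{t^2}\Big)V\bigg)\,dx_1\,\frac{dt}t\lesssim E.
\end{equation}
\end{prop}

\begin{proof}
For $t\ge1$, define the bounded Lipschitz weights
\[
b=\begin{cases}x_1/t&\text{if }|x_1|<t,\\ \operatorname{sgn}x_1&\text{if }|x_1|\ge t,\end{cases}\qquad\qquad \mu=\frac{1-b^2}{2t}.
\]
For $|x_1|<t$ we have $\pa_tb=-b/t$ and $\pa_1b=1/t$, while both derivatives vanish for $|x_1|>t$. Hence \eqref{cons} gives
\begin{align*}
\frac d{dt}\int\Big(bp-\frac{b^2}2e\Big)dx_1&=\frac1t\int_{|x_1|<t}\big(\sigma-2bp+b^2e\big)\,dx_1\\
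&=\frac1t\int_{|x_1|<t}\|\pa_1u+b\,\pa_tu\|_z^2\,dx_1-2\int\mu\ell\,dx_1.
\end{align*}
Since $|\pa_t\mu|+|\pa_1\mu|\le2t^{-2}$, \eqref{equi} gives
\[
\frac d{dt}\int\mu\langle u,\pa_tu\rangle\,dx_1=-2\int\mu\ell\,dx_1-\frac\alpha{\alpha+2}\int\mu V\,dx_1+O(Et^{-2}).
\]
The Lagrangian cancels when we subtract. Thus $J(t)=\int\big(bp-\frac{b^2}2e-\mu\langle u,\pa_tu\rangle\big)dx_1$ satisfies
\[
J'(t)=\frac1t\int_{|x_1|<t}\bigg(\frac{\|\Gamma u\|_z^2}{t^2}+\frac\alpha{2(\alpha+2)}\Big(1-\frac{x_1^2}{t^2}\Big)V\bigg)dx_1+O(Et^{-2}).
\]
As $|J(t)|\lesssim E$ for $t\ge1$, integration in time proves \eqref{mor}.
\end{proof}

The weight in front of $V$ vanishes on the boundary of the cone. The flux bound makes up for this.

\begin{corollary}\label{cor:good}
Let $Q(t)=\int_{|x_1|<t}\big(t^{-2}\|\Gamma u\|_z^2+V\big)\,dx_1$. Then
\[
\liminf_{T\to+\infty}\int_T^{T+2}Q(t)\,dt=0.
\]
\end{corollary}

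\begin{proof}
For $\tau\ge1$, let $M(\tau)$ be the part of the integral \eqref{mor} over $t\ge\tau$, so that $M(\tau)\to0$ as $\tau\to\infty$. Let $0<\delta<1$ and $\tau\le t\le2\tau$. Where $|x_1|\le t-\delta\tau$ we have $1-x_1^2/t^2\ge1-|x_1|/t\ge\delta/2$. In the remaining layer we bound the integral of $V$ by \eqref{flux} with $\rho=\delta\tau$. As $1/\tau\le2/t$, this gives
\[
\frac1\tau\int_\tau^{2\tau}Q(t)\,dt\le\frac4\delta M(\tau)+(\alpha+2)\delta E.
\]
Since $\delta$ is arbitrary, the left-hand side tends to zero as $\tau\to\infty$. Now take $\tau$ to be an even integer and divide $[\tau,2\tau]$ into intervals of length two. On one of them the mean of $Q$ is at most its mean on $[\tau,2\tau]$.
\end{proof}

\subsection{Proof of the main theorem}
Let $u$ be the global solution given by Theorem \ref{thm:cauchy}. Let $\eps\in(0,1)$ be a small number, to be chosen in terms of $d$, $\alpha$ and $E$ only.

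\smallskip\noindent\textbf{Step 1: choice of a time.} Pick $R\ge2$ with $\int_{|x_1|>R}e(0,x_1)\,dx_1\le\eps^2$. The energy and the conclusion of the theorem are invariant under time translation, so we may replace $u$ by $u(\cdot-R)$. Then \eqref{speed} gives
\begin{equation}\label{ext}
\int_{|x_1|>t}e(t,x_1)\,dx_1\le\eps^2\qquad\text{for all }t\ge R.
\end{equation}
By Corollary \ref{cor:good}, applied to the translated solution, there is $T\ge R$ such that
\begin{equation}\label{int}
\int_I\int_{|x_1|<t}\Big(\frac{\|\Gamma u\|_z^2}{t^2}+V\Big)dx_1\,dt\le\eps^2,\qquad I=[T,T+2].
\end{equation}
Together, \eqref{ext} and \eqref{int} give $\|u\|_{L^{\alpha+2}(I\times X)}^{\alpha+2}\lesssim\eps^2$. By \eqref{interp} with $a=\alpha+2$ and Theorem \ref{thm:cauchy}(2),
\begin{equation}\label{source}
\||u|^\alpha u\|_{L^1(I;L^2)}=\|u\|_{S(I)}^{\alpha+1}\lesssim_E\eps^{\frac{2(\alpha+1)}{\alpha+2}\theta}\le\eps^\theta.
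\end{equation}

\smallskip\noindent\textbf{Step 2: comparison with an outgoing free wave.} Fix a smooth $\chi:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $v$ be the free wave with $\vec v(T)=\chi(x_1/T)\vec u(T)$. By \eqref{ext}, and since $T\ge2$,
\begin{equation}\label{cut}
\|\vec u(T)-\vec v(T)\|_{\cH}\lesssim\eps.
\end{equation}
In particular $\|\vec v(T)\|_{\cH}\lesssim_E1$. From \eqref{str2}, \eqref{source} and \eqref{cut} we get
\begin{equation}\label{close}
\|\vec u-\vec v\|_{L^\infty(I;\cH)}\lesssim_E\eps^\theta.
\end{equation}
By \eqref{speed} for free waves, $v(t)$ is supported in $|x_1|\le2T+2\le3T$ for $t\in I$. On that region both coefficients of $\Gamma$ are at most $3T$ in absolute value. Hence, almost everywhere on $I\times X$,
\[
\frac{|\Gamma v|}T\lesssim\mathbf 1_{\{|x_1|<t\}}\frac{|\Gamma u|}t+\mathbf 1_{\{|x_1|>t\}}|\nabla_{t,x_1}u|+|\nabla_{t,x_1}(u-v)|.
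\]
The three terms are controlled by \eqref{int}, \eqref{ext} and \eqref{close} respectively, and therefore
\[
\|\Gamma v\|_{L^2(I\times X)}\lesssim_E\eps^\theta T.
\]
For $\eps$ small, Theorem \ref{thm:out} applies and yields $\|v\|_{S([T,\infty))}\lesssim_E\eps^{\theta\gamma}$.

\smallskip\noindent\textbf{Step 3: conclusion.} Let $w$ be the free wave with $\vec w(T)=\vec u(T)$. By Step 2, \eqref{cut} and \eqref{str2},
\[
\|w\|_{S([T,\infty))}\lesssim_E\eps^{\theta\gamma}+\eps.
\]
The implied constant does not depend on $\eps$, $R$ or $T$. We can thus choose $\eps$ so that $\|w\|_{S([T,\infty))}\le\eta$, and Theorem \ref{thm:cauchy}(1) gives $u\in S([T,\infty))$. The same argument applies to the solution $u(-t)$, and $u\in S(J)$ for every bounded interval $J$. Hence $u\in S(\R)$, which proves \eqref{class}.

Finally, return to the original time variable. Since $|u|^\alpha u\in L^1(\R;L^2)$, we may define
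\[
(f^\pm,g^\pm)=(f,g)-\int_0^{\pm\infty}U(-\tau)\big(0,|u|^\alpha u(\tau)\big)\,d\tau\in\cH.
\]
By \eqref{duhamel} and the unitarity of $U(t)$,
\[
\|\vec u(t)-U(t)(f^\pm,g^\pm)\|_{\cH}\le\Big|\int_t^{\pm\infty}\||u|^\alpha u(\tau)\|_{L^2}\,d\tau\Big|\longrightarrow0\qquad\text{as }t\to\pm\infty.
\]
This is \eqref{scatt}, and Theorem \ref{main} is proved.\qed

\appendix

\section{Conservation laws}\label{app}

We verify \eqref{cons}, \eqref{equi} and the conservation of energy for a solution $u$ on a compact interval $I$. Put $F=-|u|^\alpha u\in L^1(I;L^2)$, and let $e_0,\ell_0,\sigma_0$ be the densities $e,\ell,\sigma$ of Section \ref{sec:large} with $V$ omitted. We claim that, in the sense of distributions,
\begin{gather*}
\pa_te_0+\pa_1p=\langle F,\pa_tu\rangle,\qquad \pa_tp+\pa_1\sigma_0=-\langle F,\pa_1u\rangle,\\
\pa_t\langle u,\pa_tu\rangle-\pa_1\langle u,\pa_1u\rangle=-2\ell_0+\langle F,u\rangle.
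\end{gather*}
These are statements about the linear equation $\pa_{tt}u-\Delta u+u=F$. If the data and $F$ are smooth and compactly supported, they follow by differentiating and integrating by parts in $z$. In general, approximate the data in $\cH$ and $F$ in $L^1(I;L^2)$. By \eqref{str2} the corresponding linear solutions converge in $C(I;\cH)$, so that all the densities and all the right-hand sides converge in $L^1(I\times\R)$. This proves the claim. The case $F=0$ covers free waves.

Since $|u|^{\alpha+2}$ and $|u|^{\alpha+1}|\nabla_{t,x_1}u|$ belong to $L^1(I\times X)$, the chain rule applies and gives
\[
\langle F,\pa_tu\rangle=-\frac{\pa_tV}{\alpha+2},\qquad \langle F,\pa_1u\rangle=-\frac{\pa_1V}{\alpha+2},\qquad \langle F,u\rangle=-V.
\]
This yields \eqref{cons} and \eqref{equi}. Each of these identities has the form $\pa_ta+\pa_1c=k$ with $a,c,k\in C(I;L^1(\R))$. For $t_0<t_1$ in $I$ and $\varphi\in C_c^\infty(\R^2)$ we thus have
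\[
\Big[\int\varphi\,a\,dx_1\Big]_{t=t_0}^{t=t_1}=\int_{t_0}^{t_1}\!\!\int\big(a\,\pa_t\varphi+c\,\pa_1\varphi+k\,\varphi\big)\,dx_1\,dt.
\]
By cutting off, mollifying and using dominated convergence, the same holds for every bounded Lipschitz $\varphi$. The choice $a=e$, $\varphi=1$ is the conservation of energy.

\end{document}
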